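\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\GG}{\mathbb G}\newcommand{\dS}{\mathbb S}
\newcommand{\kk}{\Bbbk}
\newcommand{\sE}{\mathscr E}\newcommand{\sF}{\mathscr F}\newcommand{\sG}{\mathscr G}
\newcommand{\sO}{\mathscr O}\newcommand{\sQ}{\mathscr Q}\newcommand{\sR}{\mathscr R}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cK}{\mathcal K}
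\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathsf E}\newcommand{\F}{\mathsf F}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bt}{\mathbf t}
\newcommand{\D}{\mathrm D}\newcommand{\Dqc}{\mathrm D_{\mathrm{qc}}}
\newcommand{\Dpc}{\mathrm D^-_{\mathrm{coh}}}\newcommand{\Db}{\mathrm D^{\mathrm b}_{\mathrm{coh}}}
\newcommand{\Dperf}{\mathrm D^{\mathrm{perf}}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Grass}{Grass}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Flag}{Flag}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Bl}{Bl}\DeclareMathOperator{\tr}{tr}

\title[Grassmannians of Three-Term Complexes]{Derived Categories of Grassmannians of Three-Term Complexes}
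\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Quot formula, the semiorthogonal decomposition of derived Grassmannians due to Toda, Jiang and Jiang--Zong, from perfect complexes of Tor-amplitude in $[0,1]$ to those of Tor-amplitude in $[-1,1]$, over an arbitrary base. We show that this interval cannot be enlarged.

In characteristic zero we also determine which pairs of components are semiorthogonal in general. The answer is a partial order, which strengthens the known theorem already for two-term complexes. Applications include varieties of complexes and blowups along centers that are not regularly immersed.
\end{abstract}

\maketitle

\section{Introduction}

This paper proves a Quot formula for perfect complexes with three terms. Given a perfect complex $\sE$ on $X$ and an integer $d$, let $\Grass(\sE;d)\to X$ classify the fiber sequences $\sR\to\sE\to\sQ$ in which $\sR$ has Tor-amplitude $\ge0$ and $\sQ$ has Tor-amplitude $\le 0$ and rank $d$. Its classical fibers are Grassmannians of the spaces $\pi_0(\sE\otimes\kappa(x))$. For connective $\sE$ it is Jiang's derived Grassmannian \cite{J22b}.

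\begin{theoremstar}[Theorem \ref{thm:main}]
Let $X$ be a prestack, let $\sE$ be a perfect complex on $X$ of Tor-amplitude in $[-1,1]$ and rank $r\ge0$, and let $\D\in\{\Dqc,\Dpc,\Db,\Dperf\}$. There are $X$-linear categories $\cK_j$, $j\in\ZZ$, with the following properties.
\begin{enumerate}
\item For every $d\in\ZZ$, flag correspondences induce a semiorthogonal decomposition
\begin{equation}\label{eq:intro}
\D(\Grass(\sE;d))=\Big\langle \tbinom ri\text{ copies of }\cK_{d-i}\Big\rangle_{0\le i\le r},
\end{equation}
with components $\cA_T$ indexed by the subsets $T\subseteq\{0,\dots,r-1\}$, where $i=r-|T|$.
\item Over $\QQ$, we have $\Hom(\cA_T,\cA_{T'})=0$ unless $|T\cap[0,k]|\ge|T'\cap[0,k]|$ for all $k$. This condition is optimal, already in Tor-amplitude $[0,1]$.
\item For $j\ge0$ and $\D\ne\Db$, an incidence correspondence embeds $\D(\Grass(\sE^\vee[1];j))$ fully faithfully into $\cK_j$. If $\sE$ has Tor-amplitude in $[0,1]$, then it gives an equivalence for all four choices of $\D$, and $\cK_j=0$ for $j<0$.
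\end{enumerate}
\end{theoremstar}

In Tor-amplitude $[0,1]$, parts (1) and (3) are known. The formula was conjectured by Jiang \cite{J21}. It was proved by Toda \cite{To2} over smooth quasi-projective complex varieties, by Jiang \cite[Theorem 3.2]{J23} over prestacks over $\QQ$, and recently by Jiang and Zong \cite{JZ} over arbitrary bases. Our functors specialize to those of \cite{J23}. To our knowledge, the extension to $[-1,1]$ and part (2) are new.

The order in \cite{J23} is total, and it interleaves the different values of $i$. Part (2) replaces it by a partial order. In particular, over $\QQ$ the components can be grouped according to $i$ without any mutation. Part (2) is false in characteristic two (Remark \ref{rmk:char2}).

The interval $[-1,1]$ is the natural one for the problem. Although $\Grass(\sE;d)\to X$ need not be quasi-smooth in this range, both projections of the flag correspondence are. One may ask whether the hypothesis can be dropped altogether, and whether the embedding in (3) is always an equivalence. Both answers are negative.
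\begin{itemize}
\item Over a field, our decomposition fails for \emph{every} connective perfect complex of positive rank with $\pi_2\ne0$. For $\kk\oplus\kk[\pm2]$, no choice of categories and functors gives a formula of the shape \eqref{eq:intro}. See Proposition \ref{prop:sharp}.
\item For a generic three-term complex, $\Grass(\sE;d)$ is smooth while $\Grass(\sE^\vee[1];j)$ can be singular, and $\cK_j$ is a categorical resolution of the latter. See Example \ref{eg:node}.
\end{itemize}

\subsection{Classical Applications}
Consider generic maps of vector bundles $W\to V\to U$ on a smooth complex variety. The theorem decomposes the variety of subspaces of $V$ which contain the image of $W$ and map to zero in $U$. Here we identify $\cK_j$ with a category of matrix factorizations (\S\ref{sec:MF}). Over a general base, $\cK_j$ is defined as the common kernel of $r$ explicit functors, and we do not claim such a model. We also obtain a blowup formula (\S\ref{sec:blowup}) and decompositions for sheaves on surfaces and for quasi-smooth Artin stacks (\S\ref{sec:surfaces}).

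\subsection{Other Related Works}
The local computation in \S\ref{sec:local} follows \cite[\S3.2]{J23}, with an elementary straightening argument in place of Lascoux-type resolutions. The view of flag functors as fermionic operators, with a common kernel as vacuum, comes from Jiang--Li--Zhao \cite{JLZ} and Jiang--Zong \cite{JZ}; see also Hsu \cite{Hsu}. For a vector bundle, part (2) is due to Kapranov \cite{Kap}. The points of $\Grass(\sE;d)$ are weight decompositions in the sense of Bondarko \cite{Bon}, and its local model goes back to Kempf's work on varieties of complexes \cite{Kem}. The use of matrix factorizations in \S\ref{sec:MF} is Toda's method \cite{To1,To2}.

\subsection{Notation and Convention}
Grading is homological. All functors and zero loci are derived, and $\Hom$ is the complex of maps. As in \cite{J23}, the categories $\Dqc,\Dpc,\Db,\Dperf$ consist of quasi-coherent, almost perfect, locally truncated almost perfect, and perfect complexes. An object is \emph{built from} a collection if it is a finite iterated extension of shifts of its members.

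The scheme $\PP(\sG)$ classifies line bundle quotients, while $\Gr(\ell,V)$ classifies rank $\ell$ \emph{sub}bundles $R\subseteq V$. We write $B_{\ell,s}$ for the set of partitions with at most $\ell$ rows and $s$ columns, and $\dS^\lambda$ for the derived Schur functor. A \emph{word of length $s$} is a functor $N=\bigwedge^{a_1}\otimes\dots\otimes\bigwedge^{a_s}$ with $a_q\ge0$. By Pieri's filtration \cite{ABW}, the words of length $s$ in a rank $\ell$ bundle $H$ generate the same thick subcategory as the $\dS^\alpha H$ with $\alpha\in B_{\ell,s}$.

We use the following results, all valid over $\ZZ$.
\begin{itemize}
\item[(F1)] The Grassmannians of a perfect complex of Tor-amplitude in $[0,1]$ are proper and quasi-smooth over the base. For such a map $p$, the complex $\omega_p$ is invertible, and there are adjunctions $p_!\dashv p^*\dashv p_*\dashv p^!$ with $p_!=p_*(-\otimes\omega_p)$ and $p^!=p^*(-)\otimes\omega_p$. These functors commute with colimits and base change and preserve the four categories $\D$. For perfect $M$ we have $p_!M=(p_*M^\vee)^\vee$. See \cite[Theorem 3.7]{J22a} and \cite[\S4]{J22b}.
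\item[(F2)] Let $\sG$ be such a complex, of rank $s$, and let $\pi$ be its complete flag scheme, with successive quotients $L_1,\dots,L_s$. Then $\pi_*(L_1^{\lambda_1}\otimes\dots\otimes L_s^{\lambda_s})=\dS^\lambda\sG$ for every partition $\lambda$. See \cite[Theorem 5.26]{J22b}.
\item[(F3)] The bundles $\dS^\alpha R^\vee$ with $\alpha\in B_{\ell,n-\ell}$ generate $\Dperf(\Gr(\ell,\ZZ^n))$. For a word $N$ of length $n-\ell$ and any partition $\beta$, the bundle $N(R)\otimes\dS^\beta R^\vee$ has no higher cohomology. See \cite[\S1]{BLV} and \cite{Ef}.
\end{itemize}

\section{Derived Grassmannians and Their Correspondences}

\subsection{Grassmannians of Perfect Complexes}

\begin{definition}
Let $\sE$ be a perfect complex of rank $r$ on a prestack $X$. The prestack $Y_d=\Grass(\sE;d)$ sends an affine $S\to X$ to the space of fiber sequences $\sR\to\sE_S\to\sQ$ of perfect complexes such that $\sR$ is connective and $\sQ$ has Tor-amplitude $\le0$ and rank $d$.
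\end{definition}

The construction commutes with base change, and dualizing gives $\Grass(\sE;d)=\Grass(\sE^\vee;r-d)$. If $\sE$ is connective, then so is $\sQ$. Hence $\sQ$ is a vector bundle, and we recover the definition of \cite{J22b}. If $\sE$ has Tor-amplitude in $[-1,1]$, then $\sR$ and $\sQ^\vee$ both have Tor-amplitude in $[0,1]$.

\begin{lemma}\label{lem:closed}
Let $\sE=\fib(g\colon\sF\to U)$, where $\sF$ is connective and perfect and $U$ is a vector bundle of rank $u$. Then $Y_d$ is the zero locus in $\Grass(\sF;d+u)$ of the composite $\sR\to\sF\to U$. The resulting closed immersion $e\colon Y_d\to\Grass(\sF;d+u)$ preserves $\sR$, and $\sQ=\fib(Q\to U)$, where $Q$ is the pullback of the universal quotient bundle.
\end{lemma}

\begin{proof}
Let $\sR$ be connective and perfect. A map $\sR\to\sE$ consists of a map $\sR\to\sF$ and a nullhomotopy of its composite with $g$. The two cofibers $\sQ$ and $Q$ fit into a fiber sequence $\sQ\to Q\to U$, and $Q$ is connective. So $\sQ$ has Tor-amplitude $\le0$ if and only if $Q$ is a vector bundle. The zero locus is closed because it is that of a cosection of the connective complex $\sR\otimes U^\vee$.
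\end{proof}

\begin{example}\label{eg:presented}
Let $f\colon W\to V$ and $g\colon V\to U$ be maps of vector bundles of ranks $m,n,u$ on a derived scheme $B$, and put $\sF=\cofib(f)$. Over the zero locus $X\to B$ of $gf$, the map $g$ extends to $\sF\to U$. The fiber $\sE=[W\to V\to U]$ of this extension has rank $r=n-m-u$. Then $Y_d$ is the zero locus in $\Gr_B(n-u-d,V)$ of the two maps
\[ W\to V/R,\qquad R\to U. \]
Indeed, the first map cuts out $\Grass_B(\sF;d+u)$, where $\sR=\cofib(W\to R)$. A nullhomotopy of $R\to U$ amounts to a nullhomotopy of its restriction to $W$, which is a lift from $B$ to $X$, together with a nullhomotopy of the induced map $\sR\to U$. Now apply Lemma \ref{lem:closed}.

The \emph{universal local situation} is the case $B=\Hom(W,V)\times\Hom(V,U)$, for free $\ZZ$-modules $W,V,U$. Every perfect complex $\sE$ of Tor-amplitude in $[-1,1]$ is locally pulled back from it. To see this, choose $U[-1]\to\sE$ surjective on $\pi_{-1}$ and present its cofiber, which has Tor-amplitude in $[0,1]$. In particular, $Y_d\to X$ is a proper relative derived scheme.
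\end{example}

From now on, except in \S\ref{sec:sharp}, $\sE$ has Tor-amplitude in $[-1,1]$ and rank $r\ge0$.

\subsection{Flag Correspondences}
Let $\Flag$ classify diagrams $\sR_{d+1}\to\sR_d\to\sE$ which define a point of $Y_{d+1}$ and a point of $Y_d$. It has projections
\[ Y_d\xleftarrow{\ p_+\ }\Flag\xrightarrow{\ p_-\ }Y_{d+1}. \]
The complex $L=\cofib(\sR_{d+1}\to\sR_d)=\fib(\sQ_{d+1}\to\sQ_d)$ is connective of Tor-amplitude $\le0$, so it is a line bundle. Conversely, the fiber of any line bundle quotient of $\sR_d$ defines such a diagram. Thus $p_+$ is the projection of $\PP(\sR_d)$, with $\sO(1)=L$. Dually, $p_-$ is the projection of $\PP(\sQ_{d+1}^\vee)$, with $\sO(1)=L^{-1}$. So (F1) applies to both maps.

\begin{notation}
For $k\in\ZZ$, define $\F_k\colon\D(Y_{d+1})\to\D(Y_d)$ and its left adjoint $\E_k$ by
\[ \F_kM=p_{+*}\big(L^{-k}\otimes p_-^*(M\otimes\det\sR)\big),\qquad
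\E_kM=p_{-!}\big(L^{k}\otimes p_+^*M\big)\otimes(\det\sR)^{-1}. \]
For $T=\{t_1<\dots<t_s\}$, let $\F_T=\F_{t_1}\cdots\F_{t_s}$ and let $\E_T$ be its left adjoint. Put $\tau=-\otimes(\det\sR)^{-1}$. Since $\det\sR_d=L\otimes\det\sR_{d+1}$, we have $\tau\F_k=\F_{k+1}\tau$ and $\tau\E_k=\E_{k+1}\tau$.
\end{notation}

The next lemma lets us pass from two terms to three.

\begin{lemma}\label{lem:compare}
In Lemma \ref{lem:closed}, suppose that $U$ is trivial, and mark the objects attached to $\sF$ by a bar. The functor $\gamma=\tau^ue_*$ is conservative, and there is an equivalence $\bar\E_k\gamma\simeq\gamma\E_k[u]$. The fiber of its mate
\[ \theta\colon\gamma\F_k[-u]\to\bar\F_k\gamma \]
is built from the functors $\bar\F_{k+c}\gamma$ with $1\le c\le u$.
\end{lemma}

\begin{proof}
The map $e$ is affine, so $\gamma$ is conservative. As $\sQ^\vee=\cofib(U^\vee\to Q^\vee)$, the map $p_-$ factors as
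\[ \Flag\xrightarrow{\ \epsilon\ }\PP_{Y_{d+1}}(Q^\vee)\xrightarrow{\ q\ }Y_{d+1}, \]
where $\epsilon$ is the zero locus of a section of $L^{-1}\otimes U$. Hence $\omega_\epsilon=L^{-u}[-u]$. Let $e'\colon\PP_{Y_{d+1}}(Q^\vee)\to\overline{\Flag}$ be the base change of $e$ along $\bar p_-$. Since $e$ preserves $\sR$, the composite $e'\epsilon$ is the base change of $e$ along $\bar p_+$.

Put $\beta=e'_*\epsilon_!=(e'\epsilon)_*(L^{-u}\otimes-)[-u]$. The two Cartesian squares give equivalences
\[ \bar p_{-!}\,\beta\simeq e_*\,p_{-!},\qquad
L^{k-u}\otimes\bar p_+^*e_*(-)[-u]\simeq\beta(L^k\otimes p_+^*(-)). \]
Together they give $\bar\E_{k-u}e_*[-u]\simeq e_*\E_k$.

The mate of this composite is the composite of the two mates. The mate of the second equivalence is invertible, since it expresses the identity $ep_+=\bar p_+e'\epsilon$. The mate of the first is
\[ \beta p_-^*=e'_*\epsilon_!\epsilon^*q^*\to e'_*q^*\simeq\bar p_-^*e_*, \]
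induced by the counit $\epsilon_!\epsilon^*\to\id$. This counit is the tensor product with the dual of $\sO\to\epsilon_*\sO$. By the Koszul resolution, its fiber is built from the functors $L^{-c}\otimes-$ with $1\le c\le u$. So the fiber of $e_*\F_k[-u]\to\bar\F_{k-u}e_*$ is built from the $\bar\F_{k-u+c}e_*$. Applying $\tau^u$ finishes the proof.
\end{proof}

\subsection{Incidence Correspondences}
The complex $\sE^\vee[1]$ has Tor-amplitude in $[0,2]$. For $j\ge0$, let $G_j=\Grass(\sE^\vee[1];j)$, with universal sequence $\sR_-\to\sE^\vee[1]\to\sQ_-$. The complex
\[ \sE_j=\sR_-^\vee[1]=\cofib(\sQ_-^\vee[1]\to\sE) \]
on $G_j$ has Tor-amplitude in $[-1,1]$ and rank $r+j$. Put $I_{d,j}=\Grass_{G_j}(\sE_j;d)$, with universal sequence $\sE^{\rm univ}\to\sE_j\to\sQ$. There are maps
\[ G_j\xleftarrow{\ r_-\ }I_{d,j}\xrightarrow{\ r_+\ }Y_d, \]
where $r_+$ classifies the composite $\sE\to\sE_j\to\sQ$.

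A lift of a point of $Y_d$ to $I_{d,j}$ is a map $\sQ_-^\vee[1]\to\sR$ whose cofiber $\sE^{\rm univ}$ has Tor-amplitude $\le1$. Thus $I_{d,j}=\Grass_{Y_d}(\sR^\vee[1];j)$, and (F1) applies to $r_+$. Define
\[ \iota_j=\tau^r\,r_{+*}r_-^*\colon\Dqc(G_j)\to\Dqc(Y_{r+j}). \]
This functor preserves $\Dperf$ and $\Dpc$. Both $\iota_j$ and its right adjoint $\iota_j^R=r_{-*}r_+^!\tau^{-r}$ commute with colimits and base change.

The following extension of \cite[Corollary 2.18]{J23} shows that $\F_T\iota_j$ is given by the same formula as Jiang's functor $\Phi^{(i,\lambda)}$, up to a line bundle from $X$.

\begin{lemma}\label{lem:kernel}
Let $T=\{t_1<\dots<t_s\}\subseteq\{0,\dots,r-1\}$, and suppose $i=r-s\le d$. Define $\lambda\in B_{s,i}$ by $\lambda_q=i+q-1-t_q$. Then, on the correspondence $I_{d,d-i}$,
\[ \F_T\,\iota_{d-i}\simeq r_{+*}\big(r_-^*(-)\otimes\dS^\lambda\sE^{\rm univ}\big)\otimes(\det\sQ)^i\otimes(\det\sE)^{-i}. \]
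\end{lemma}

\begin{proof}
The map $r_+$ preserves $\sQ$, and $p_-$ is the projectivization of $\sQ^\vee$. By base change, the left side is therefore computed on the $s$-fold iterated flag correspondence of $\sE_{d-i}$. This is the complete flag scheme of the rank $s$ complex $\sE^{\rm univ}$ on $I_{d,d-i}$. The kernel is
\[ (\det\sR_{d+s})^{-r}\otimes\bigotimes_{q=1}^s\big(L_q^{-t_q}\otimes\det\sR_{d+q}\big)=(\det\sR_d)^{-i}\otimes\bigotimes_{q=1}^sL_q^{\lambda_q}. \]
Now use (F2).
\end{proof}

\section{Semiorthogonal Decompositions}

We state the main theorem in \S\ref{sec:statement} and reduce its first part to three relations between flag functors. These are proved in \S\ref{sec:local} and \S\ref{sec:three}. The other two parts are proved in \S\ref{sec:order} and \S\ref{sec:components}.

\subsection{The Main Theorem}\label{sec:statement}

\begin{notation}
For $k\ge0$, let $\cC_d[k]\subseteq\D(Y_d)$ be the common kernel of $\E_0,\dots,\E_{k-1}$, so that $\cC_d[0]=\D(Y_d)$. We often omit $d$. Put
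\[ \cK_j=\cC_{r+j}[r]. \]
For distinct subsets $T,T'$ of $\{0,\dots,r-1\}$, write $T<T'$ if the least element of their symmetric difference lies in $T$. This total order refines the partial order
\[ T\preceq T'\iff|T\cap[0,k]|\ge|T'\cap[0,k]|\ \text{ for all }k. \]
Equivalently, $T\preceq T'$ means that $|T|\ge|T'|$ and $t_q\le t'_q$ for all $q\le|T'|$.
\end{notation}

\begin{theorem}\label{thm:main}
Let $X$ be a prestack, let $\sE$ be a perfect complex on $X$ of Tor-amplitude in $[-1,1]$ and rank $r\ge0$, let $d\in\ZZ$, and let $\D\in\{\Dqc,\Dpc,\Db,\Dperf\}$.
\begin{enumerate}
\item For each $T\subseteq\{0,\dots,r-1\}$, the functor $\F_T\colon\cK_{d-r+|T|}\to\D(Y_d)$ is fully faithful. The images $\cA_T$ form a semiorthogonal decomposition of $\D(Y_d)$, with $\Hom(\cA_T,\cA_{T'})=0$ for $T'<T$.
\item If $X$ is defined over $\QQ$, then $\Hom(\cA_T,\cA_{T'})=0$ unless $T\preceq T'$. Conversely, if $T\preceq T'$ and $r-|T'|\le d$, then $\Hom(\cA_T,\cA_{T'})\ne0$ for some $\sE$ of Tor-amplitude in $[0,1]$ and rank $r$ on an affine space over $\QQ$.
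\item For $j\ge0$ and $\D\ne\Db$, the functor $\iota_j$ embeds $\D(G_j)$ fully faithfully into $\cK_j$. If $\sE$ has Tor-amplitude in $[0,1]$, then $\iota_j\colon\D(G_j)\to\cK_j$ is an equivalence for every $\D$, and $\cK_j=0$ for $j<0$.
\end{enumerate}
\end{theorem}

By (3), the condition $r-|T'|\le d$ in (2) only excludes components which always vanish in Tor-amplitude $[0,1]$. The three relations are as follows.

\begin{proposition}\label{prop:relations}
Let $0\le k\le r-1$. Then:
\begin{enumerate}
\item[(a)] $\E_k\,\cC[k]\subseteq\cC[k+1]$;
\item[(b)] $\F_l\,\cC[k]\subseteq\cC[k]$ for $k\le l\le r-1$;
\item[(c)] the counit $\E_k\F_k\to\id$ is invertible on $\cC[k+1]$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part (1)]
By (b) and (c), $\F_k$ embeds $\cC_{d+1}[k+1]$ fully faithfully into $\cC_d[k]$. Since $\E_k$ kills $\cC_d[k+1]$, there are no maps from $\cC_d[k+1]$ to the image.

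Let $M\in\cC_d[k]$. By (a), $\F_k\E_kM$ lies in this image. The fiber of the unit $M\to\F_k\E_kM$ lies in $\cC_d[k]$, and it is killed by $\E_k$ by (c) and the triangle identity. Hence
\[ \cC_d[k]=\big\langle\F_k\,\cC_{d+1}[k+1],\ \cC_d[k+1]\big\rangle. \]
Apply this for $k=0,1,\dots,r-1$ in turn, and let $T$ record the steps at which the left component is chosen.
\end{proof}

By (F1), it suffices to prove Proposition \ref{prop:relations} for $\D=\Dqc$, and its assertions are local on $X$.

\subsection{The Universal Local Situation}\label{sec:local}
In this subsection $U=0$, $X=\Hom(W,V)$ and $r=n-m$. For $\ell=n-d$, the scheme $Y_d$ is the total space of $\Hom(W,R)$ over $\Gr(\ell,V)$, and $\det\sR=\det R$. The scheme $\Flag$ classifies $R'\subset R$ with a map $W\to R'$, and $L=R/R'$. So $p_-$ is the bundle of lines in $V/R'$, while $\Flag\subseteq\PP_{Y_d}(R)$ is the zero locus of $W\to L$.

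\begin{notation}
Let $H$ be a vector bundle of rank $\ell$, and let $\pi$ be its complete flag bundle, with successive quotients $L_1,\dots,L_\ell$. For $\ba\in\ZZ^\ell$, put
\[ \br{\ba}_H=\pi_*(L_1^{\mu_1}\otimes\dots\otimes L_\ell^{\mu_\ell}),\qquad \mu_q=q-1-a_q, \]
and write $\br\ba=\br\ba_R$. \emph{Increasing} will always mean strictly increasing. For increasing $\ba$, the weight $\mu$ is dominant and $\br\ba_H=\dS^\mu H$.

Let $\cW[k]\subseteq\Dperf(Y_d)$ be the thick subcategory generated by the $\br\ba$ with $\ba$ increasing in $[k,n-1]$. For $k=0$ these generators are the $\dS^\alpha R^\vee$ with $\alpha\in B_{\ell,n-\ell}$. Hence $\cW[0]=\Dperf(Y_d)$ by (F3).
\end{notation}

\begin{lemma}\label{lem:straighten}
For every sequence $\ba$ with entries in $[k,n-1]$, we have $\br\ba\in\cW[k]$.
\end{lemma}

\begin{proof}
Suppose $c=a_q-a_{q+1}\ge0$. Let $\rho$ be the $\PP^1$-fibration of the flag bundle which merges $L_q$ and $L_{q+1}$ into a rank two bundle $H'$. The line bundle $L_q^{\mu_q}\otimes L_{q+1}^{\mu_{q+1}}$ has degree $-c-1$ on the fibers. Its pushforward is zero if $c=0$. Otherwise it is $A[-1]$, where $A=\Gamma^{c-1}H'\otimes(\det H')^{\mu_q+1}$ and $\Gamma$ denotes divided powers.

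We have $A=\rho_*\rho^*A$, and $\rho^*A$ is filtered by the line bundles $L_q^{\mu_q+t}\otimes L_{q+1}^{\mu_{q+1}-t}$ with $1\le t\le c$. So $\br\ba$ is built from the objects $\br{\dots,a_q-t,a_{q+1}+t,\dots}$. These sequences are lexicographically smaller than $\ba$ and have entries in the same interval. We conclude by induction.
\end{proof}

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item For all $k$ and $\ba$, there is a map $v\colon\br{k,\ba}\to\F_k\br\ba$ whose cofiber is built from the $\br{k+c,\ba}$ with $1\le c\le m$.
\item For $k\ge0$, the functor $\E_k$ kills $\cW[k+1]$. If $(k,\ba)$ is increasing in $[0,n-1]$, then the map $\E_k\br{k,\ba}\to\br\ba$ adjoint to $v$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By definition, $\br{k,\ba}$ is the pushforward of $L^{-k}\otimes\br\ba_{R'}\otimes\det R'$ from $\PP(R)$. Let $v$ be induced by restriction to $\Flag$. The Koszul resolution of $\sO_{\Flag}$ has terms $\bigwedge^cW\otimes L^{-c}$, which gives the claim.

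(2) Let $\bb$ be increasing in $[k,n-1]$ and write $\br\bb=\dS^\mu R$. Then $\mu_1=-b_1$ and $\mu_\ell\ge\ell-n$. By the branching rule \cite{ABW}, $p_+^*\dS^\mu R$ has a filtration with pieces $L^c\otimes p_-^*A_c$, for vector bundles $A_c$ and $\mu_\ell\le c\le\mu_1$. The quotient piece is the one with $c=\mu_1$. The projection onto it is the evaluation map
\[ p_+^*\br\bb\to L^{-b_1}\otimes p_-^*\big(\br{b_2,\dots,b_\ell}\otimes\det R'\big). \]
Since $p_-$ is a $\PP^{n-\ell}$-bundle, $p_{-!}\sO=\sO$ and $p_{-!}L^t=0$ for $\ell-n\le t\le-1$. Here $t=c+k$ lies between $\ell-n$ and $k-b_1$. So no piece contributes to $\E_k\br\bb$ if $b_1>k$, and only the quotient piece contributes if $b_1=k$. In the latter case the evaluation map is adjoint to $v$.
\end{proof}

Let $0\le k\le r-1$. Since $r-1+m=n-1$, Lemmas \ref{lem:straighten} and \ref{lem:local} give
\begin{equation}\label{eq:windows}
\cW[k+1]\subseteq\cC[k+1],\qquad\E_k\cW[k]\subseteq\cW[k+1],\qquad\F_l\cW[k]\subseteq\cW[k]\quad(k\le l\le r-1).
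\end{equation}
If $\ba$ is increasing in $[k+1,n-1]$, the cofiber of $v$ lies in $\cW[k+1]$, so $\E_k(v)$ is invertible. By Lemma \ref{lem:local}(2), it follows that
\begin{equation}\label{eq:counit}
\text{the counit $\E_k\F_k\to\id$ is invertible on $\cW[k+1]$.}
\end{equation}
The same lemma identifies $v$ with the unit of the adjunction at $\br{k,\ba}$. Hence $\mathsf R_k=\fib(\id\to\F_k\E_k)$ maps $\cW[k]$ into $\cW[k+1]$. Put $\Pi_k=\mathsf R_{k-1}\cdots\mathsf R_0$; this functor is defined over any base.

\begin{lemma}\label{lem:transfer}
Let $0\le k\le r$. Suppose that for every pair $(X,\sE)$ of Tor-amplitude in $[0,1]$ and rank $r$ we are given a colimit-preserving functor $\Theta\colon\Dqc(Y_d)\to\Dqc(Y_{d'})$, compatibly with base change. If $\Theta$ kills $\cW[k]$ in each universal local situation, then $\Theta\Pi_k=0$ and $\Theta\,\cC[k]=0$ for every such pair. The same holds for pairs over $\QQ$.
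\end{lemma}

\begin{proof}
In the universal situation $\Pi_k$ maps $\Dperf(Y_d)$ into $\cW[k]$, so $\Theta\Pi_k$ kills perfect complexes. A general pair is locally a pullback along an affine map. Pullbacks of perfect complexes then generate $\Dqc(Y_d)$ under colimits, so $\Theta\Pi_k=0$. Finally, $\Pi_kM\simeq M$ for $M\in\cC[k]$.
\end{proof}

\subsection{From Two Terms to Three}\label{sec:three}

\begin{proof}[Proof of Proposition \ref{prop:relations}]
First suppose that $\sE$ has Tor-amplitude in $[0,1]$. By \eqref{eq:windows}, the functors $\E_{l'}\E_k$ for $0\le l'\le k$ and $\E_{l'}\F_l$ for $0\le l'<k\le l\le r-1$ kill $\cW[k]$. By \eqref{eq:counit}, $\fib(\E_k\F_k\to\id)$ kills $\cW[k+1]$. Lemma \ref{lem:transfer} gives (a), (b) and (c).

In general we work locally, in the situation of Lemma \ref{lem:compare}. The proposition holds for $\sF$, whose rank is $r+u$. By that lemma, $M\in\cC[k]$ if and only if $\gamma M\in\bar\cC[k]$, and (a) follows at once.

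For (b), the object $\gamma\F_lM$ is built from the $\bar\F_{l+c}\gamma M$ with $0\le c\le u$. These lie in $\bar\cC[k]$, because $k\le l+c\le r+u-1$.

For (c), let $M\in\cC[k+1]$. Since $\theta$ is a mate, $\gamma$ carries the counit at $M$ to the composite
\[ \bar\E_k\gamma\F_kM[-u]\xrightarrow{\ \bar\E_k\theta\ }\bar\E_k\bar\F_k\gamma M\longrightarrow\gamma M. \]
The second map is invertible by (c) for $\sF$. The fiber of $\theta$ is built from the $\bar\F_{k+c}\gamma M$ with $1\le c\le u$. By (b) for $\sF$, it lies in $\bar\cC[k+1]$, so $\bar\E_k$ kills it. Thus the composite is invertible. As $\gamma$ is conservative, so is the counit.
\end{proof}

\subsection{The Semiorthogonal Order}\label{sec:order}
We return to the situation of \S\ref{sec:local}, now over $\QQ$. Let $T'$ have $s\le\ell$ elements. Consider the scheme $Z$ of flags $R'\subseteq R$ with a map $W\to R'$, where $H=R/R'$ has rank $s$. Let $q_+\colon Z\to Y_d$ and $q_-\colon Z\to Y_{d+s}$ be the projections. The iterated flag correspondence is the complete flag bundle of $H$ over $Z$, so
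\begin{equation}\label{eq:multi}
\F_{T'}M=q_{+*}\big(\br{T'}_H\otimes(\det R')^s\otimes q_-^*M\big).
\end{equation}

\begin{lemma}\label{lem:order}
Let $\bb$ be increasing in $[0,n-1]$, and let $T'=\{t'_1<\dots<t'_s\}$ consist of nonnegative integers. If $\E_{T'}\br\bb\ne0$, then $s\le\ell$ and $b_q\le t'_q$ for all $q\le s$.
\end{lemma}

\begin{proof}
If $s>\ell$, then $Y_{d+s}$ is empty. Otherwise write $\br\bb=\dS^\mu R$ and $\br{T'}_H=\dS^\lambda H$. By the branching rule, $q_+^*\dS^\mu R$ is filtered by bundles $\dS^\nu H\otimes q_-^*A$ with $\ell-n\le\mu_\ell\le\nu_q\le\mu_q$. By \eqref{eq:multi} and duality, for one such $\nu$ some summand
\[ \dS^\sigma H\subseteq\dS^\lambda H\otimes(\dS^\nu H)^\vee \]
satisfies $q_{-*}\dS^\sigma H\ne0$.

We have $\sigma_1\le\lambda_1-\nu_s\le n-\ell$. The map $q_-$ is the Grassmannian of subbundles $H\subseteq V/R'$ of corank $n-\ell$. By Bott's theorem, $q_{-*}\dS^\sigma H=0$ when $1\le\sigma_1\le n-\ell$. Hence $\sigma_1\le0$. As $\dS^\lambda H$ is a summand of $\dS^\nu H\otimes\dS^\sigma H$, we get $\lambda_q\le\nu_q\le\mu_q$. This says that $b_q\le t'_q$.
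\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part (2)]
Suppose that $|T\cap[0,k]|<|T'\cap[0,k]|$ for some $k\le r-1$. By adjunction, it suffices to show that $\E_{T'}\F_T$ kills $\cC[r]$. By Lemma \ref{lem:compare}, it suffices to show that
\[ \bar\E_{T'}\,\bar\F_{t_1+c_1}\cdots\bar\F_{t_{|T|}+c_{|T|}} \]
kills $\bar\cC[r]$ whenever $0\le c_q\le u$. By Lemma \ref{lem:transfer} for $\sF$, we may test this on $\br\ba$ with $\ba$ increasing in $[r,n-1]$.

By Lemma \ref{lem:local}(1), the image of $\br\ba$ under the product of the $\bar\F$'s is built from objects $\br{t_1+c'_1,\dots,t_{|T|}+c'_{|T|},\ba}$ with $0\le c'_q\le m+u$. By Bott's theorem, each of these is zero or a shift of $\br\bb$, where $\bb$ is the increasing rearrangement. The entries of $\bb$ lie in $[0,n-1]$, and at most $|T\cap[0,k]|$ of them are $\le k$. Lemma \ref{lem:order} gives $\bar\E_{T'}\br\bb=0$.

Conversely, let $T\preceq T'$, and put $\ell=|T|$ and $s=|T'|$. Take the situation of \S\ref{sec:local} over $\QQ$, with $n=d+\ell$ and $m=n-r$. The hypothesis $r-s\le d$ says that $\ell-s\le m$.

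The scheme $Y_n$ is a point. So by \eqref{eq:multi}, $\cA_T$ contains $z_*\br T$, where $z\colon\Gr(\ell,V)\to Y_d$ is the zero section. Let $\ba$ list the $\ell-s$ largest elements of $[0,n-1]$. They are at least $r$, so $M=\F_{T'}\br\ba$ lies in $\cA_{T'}$. The normal bundle of $z$ has determinant $(\det R)^m$, and therefore
\[ \Hom(z_*\br T,M)=\Hom(\br{t_1+m,\dots,t_\ell+m},z^*M)[-m\ell]. \]
Compute $M$ from \eqref{eq:multi}, using the Koszul complex of $W\to H$ on $\Grass_{Y_d}(R;s)$. Its differential vanishes on the zero section. Hence $z^*M$ contains a shift of $\br{\bt'',\ba}$ as a summand whenever $\br{\bt''}_H$ is a summand of $\br{T'}_H\otimes(\bigwedge^\bullet H^\vee)^{\otimes m}$. By Pieri's rule, this holds for every increasing $\bt''$ with $0\le t''_q-t'_q\le m$: pass through the increasing sequences $(\min\{t''_q,t'_q+c\})_q$ for $c=0,\dots,m$.

Take $t''_q=\max\{t_q+m,t'_q\}$, which is allowed since $t_q\le t'_q$. Both $t_s+m$ and $t'_s$ are at most $n-1-(\ell-s)$. So $(\bt'',\ba)$ is increasing, and it is entrywise at least $(t_1+m,\dots,t_\ell+m)$. Since $\Hom(\dS^\alpha R^\vee,\dS^\beta R^\vee)\ne0$ for $\alpha\subseteq\beta$ in $B_{\ell,n-\ell}$ by \cite{Kap}, we conclude that $\Hom(z_*\br T,M)\ne0$.
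\end{proof}

\begin{remark}\label{rmk:char2}
Let $\sE=\kk^4$ and $d=2$, over a field of characteristic two. The incomparable sets $\{0,3\}$ and $\{1,2\}$ give the bundles $\Sym^2R$ and $\bigwedge^2R$, up to a common twist. The map $xy\mapsto x\wedge y$ between them is nonzero. So part (2) does not hold over $\ZZ$.
\end{remark}

\subsection{The Components}\label{sec:components}
We need a form of \cite[Lemma 3.11]{J23} which keeps track of the natural map.

\begin{lemma}\label{lem:flip}
Let $P\to V$ be a map of vector bundles of ranks $\ell\le n$ on a derived scheme $S$. Let $q\colon J\to S$ be the zero locus of $P\to V/R$ in $\Gr(\ell,V)$. For every word $N$ of length $\le n-\ell$, the map $N(P)\to q_*N(R)$ induced by $P\to R$ is invertible.
\end{lemma}

\begin{proof}
The case $n=\ell$ is trivial, so let $n>\ell$. By base change we may take $S=\Hom(P,V)$ over $\ZZ$. Then $J$ is the total space of $\Hom(P,R)$ over $\Gr(\ell,V)$, and $\omega_q=(\det R)^{n-\ell}$.

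By (F3) and the Cauchy filtration of $\Sym(P\otimes R^\vee)$, the perfect complex $q_*N(R)$ is connective. So is its dual $q_*(N(R)^\vee\otimes\omega_q)$, since $N(R)^\vee\otimes\omega_q$ is again a word of length $n-\ell$ in $R$. Hence $q_*N(R)$ is a vector bundle. Our map is invertible over the locus of injective maps $P\to V$. The complement of this locus has codimension at least two, so the map is invertible everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, Part (3)]
We must show that $\id\to\iota_j^R\iota_j$ is invertible and that $\E_k\iota_j=0$ for $0\le k<r$. As in Lemma \ref{lem:transfer}, it is enough to treat the universal situation of Example \ref{eg:presented}. We may assume $\ell=m-j\ge0$, since otherwise $G_j$ is empty.

Let $\bar G=\Grass_B(\sF^\vee[1];j)$. It classifies rank $\ell$ quotients $W\to P$ with a factorization $P\to V$ of $f$. A lift from $\bar G$ to $G_j$ is an extension of $g$ to $\cofib(P\to V)$. So $G_j\subseteq\bar G$ is the zero locus of $P\to U$, and $\sE_j=[P\to V\to U]$. By (F3), the bundles $N(P^\vee)$, for words $N$ of length $j$, are compact generators of $\Dqc(G_j)$.

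On $Y_{r+j}$ the bundle $R$ also has rank $\ell$. The map $r_+$ is the map $q$ of Lemma \ref{lem:flip} for $R^\vee\to W^\vee$, with universal subbundle $P^\vee$. Therefore
\begin{equation}\label{eq:iota}
N(R^\vee)\xrightarrow{\ \sim\ }r_{+*}r_-^*N(P^\vee).
\end{equation}

\emph{Full faithfulness.} Let $M\in\Dqc(G_j)$. By \eqref{eq:iota} and adjunction, the map induced by $\iota_j$ on $\Hom(N(P^\vee),M)$ is
\[ \Gamma(G_j,N(P)\otimes M)\to\Gamma(G_j,r_{-*}N(R)\otimes M). \]
So we must show that $N(P)\to r_{-*}N(R)$ is invertible, and we may first push forward to $\bar G$. Let $q\colon J\to\bar G$ be as in Lemma \ref{lem:flip} for $P\to V$. By Example \ref{eg:presented}, $I_{r+j,j}\subseteq J$ is the zero locus of $R\to U$, and $r_-$ restricts the nullhomotopy along $P\to R$. Our map therefore respects the Koszul filtrations, and its graded pieces are the natural maps
\[ N(P)\otimes\textstyle\bigwedge^c(P\otimes U^\vee)\to q_*\big(N(R)\otimes\bigwedge^c(R\otimes U^\vee)\big). \]
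The functors here are sums of words of length $j+u\le r+j+u=n-\ell$. By Lemma \ref{lem:flip}, these maps are invertible.

\emph{The image lies in $\cK_j$.} By \eqref{eq:iota}, the bundle $p_+^*\iota_jN(P^\vee)$ has a filtration with pieces $L^{-c}\otimes p_-^*A$, where $r\le c\le r+j$. For $0\le k<r$, the complex $p_{-!}L^{k-c}$ is dual to $p_{-*}\sO(k-c)$. By the Koszul resolution, the latter is built from the pushforwards of $\sO(t)$ from $\PP(Q^\vee)$, with $-(r+j+u)\le t\le-1$. These vanish, as $Q$ has rank $r+j+u+1$.

\emph{Two-term complexes.} If $U=0$, then \eqref{eq:iota} shows that $\iota_j\Dperf(G_j)=\cW[r]$. Apply Lemma \ref{lem:transfer} to $\Theta=\cofib(\iota_j\iota_j^R\to\id)$. It shows that $\iota_j\colon\Dqc(G_j)\to\cK_j$ is an equivalence over any base. In this case (F1) applies to $r_-$ as well, so $\iota_j$ and $\iota_j^R$ preserve all four categories $\D$. Finally, by part (1), $\cK_j$ embeds in $\D(Y_j)$, which vanishes for $j<0$.
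\end{proof}

\subsection{Higher Tor-Amplitude}\label{sec:sharp}
For a connective perfect complex of any Tor-amplitude, $p_-$ is a projective bundle. The functors $\E_k$ and $\F_k$ are thus still defined on $\Dqc$, and the statement of Theorem \ref{thm:main}(1) still makes sense.

\begin{proposition}\label{prop:sharp}
Let $X=\Spec\kk$, where $\kk$ is a field.
\begin{enumerate}
\item If $\sE$ is connective and perfect of rank $r\ge1$ and $\pi_2\sE\ne0$, then Theorem \ref{thm:main}(1) fails for $\Dqc$ and some $d\le1$.
\item Let $\sE=\kk\oplus\kk[\pm2]$. There do not exist an integer $\rho\ge1$ and categories $\cK'_j$ such that $\Dperf(Y_d)=\big\langle\binom\rho i\text{ copies of }\cK'_{d-i}\big\rangle_{0\le i\le\rho}$ for all $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose the statement holds for all $d\le1$. The cases $d\le0$ give $\cK_j=0$ for $j<0$ and $\cK_0\simeq\Dqc(\kk)$. For $d=1$, the last nonzero component is $\cA_{\{1,\dots,r-1\}}\simeq\Dqc(\kk)$, and all earlier ones lie in the image of $\F_0$. In particular $Y_1=\PP(\sE)$ is nonempty.

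The functor $\F_0\F_0\colon\Dqc(Y_2)\to\Dqc(Y_0)$ vanishes, because its kernel has degree $-1$ on the fibers of the $\PP^1$-bundle $\Flag\to Y_2$. So the line bundle $\E_0(\kk)$ is left orthogonal to the earlier components and lies in the last one. It is compact there, hence $\Gamma(Y_1,\sO)$ is finite-dimensional. However, writing $\sE=\pi_0\sE\oplus\sE'$, we have
\[ \Gamma(Y_1,\sO)=\bigoplus_{s\ge0}\Gamma\big(\PP(\pi_0\sE),\sO(-s)\big)\otimes\Sym^s\sE'. \]
The complex $\Sym^s\sE'$ contains $\Sym^s(\kk[2])=\kk[2s]$ as a summand. So all terms with $s\ge\dim\pi_0\sE$ are nonzero, a contradiction.

(2) By duality we may take $\sE=\kk\oplus\kk[2]$. The only nonempty Grassmannians are $Y_0=\Spec\kk$ and $Y_1=\Spec\Sym(\kk[2])$. A nonzero $\cK'_j$ contributes for $d=j,\dots,j+\rho$. Hence $\rho=1$, only $\cK'_0$ is nonzero, and $\Dperf(Y_0)\simeq\Dperf(Y_1)$. This is impossible, since $\Gamma(Y_1,\sO)$ is unbounded.
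\end{proof}

\section{Applications}

\subsection{Varieties of Complexes}\label{sec:MF}
In Example \ref{eg:presented}, let $B$ be a smooth quasi-projective complex variety and let $n\ge m+u$. Assume that $(f,g)$ is \emph{generic}, meaning that the induced map from $B$ to the stack of pairs of composable linear maps is smooth. The universal situation over $\CC$ is an example. Each $Y_d$ is then smooth, because in the universal situation it is the total space of $\Hom(W,R)\oplus\Hom(V/R,U)$ over a Grassmannian.

Let $B'\to B$ be the total space of $\Hom(U,V)$, with tautological map $h$ and with $\GG_m$ scaling the fibers. On $B'$, put
\[ w=\tr(gh),\qquad\sE'=\cofib\big((f,h)\colon W\oplus U\to V\big). \]
The complex $\sE'$ has Tor-amplitude in $[0,1]$ and rank $r$, and the Grassmannians of $\sE'$ and $\sE'^\vee[1]$ are smooth. Write $\MF(-,w)$ for the derived category of coherent $\GG_m$-equivariant factorizations of $w$.

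\begin{proposition}
For $\D=\Db$ and every $j\in\ZZ$, there is an equivalence
\[ \cK_j\simeq\MF\big(\Grass_{B'}(\sE'^\vee[1];j+u),\,w\big). \]
\end{proposition}

\begin{proof}
Put $\bar Y=\Grass_B(\sF;d+u)$ and $Y'=\Grass_{B'}(\sE';d+u)$. Then $Y_d\subseteq\bar Y$ is the zero locus of the regular section $g|_R$ of $\Hom(R,U)$. The variety $Y'$ is the total space of the dual bundle over $\bar Y$, and $w$ is the pairing with this section. By derived Kn\"orrer periodicity \cite{Is,Hir}, pullback to $Y'|_{Y_d}$ followed by pushforward is an equivalence $\kappa\colon\Db(Y_d)\to\MF(Y',w)$.

Let $z\colon\bar Y\to Y'$ be the zero section. By base change, $z^*\kappa$ is the pushforward along $Y_d\subseteq\bar Y$, so $z^*$ is conservative. For both $\sE'$ and $\sF$, the map $p_-$ is the projectivization of $Q^\vee$. Hence $z^*$ intertwines their functors $\E_k$, up to an invertible twist. Combine this with Lemma \ref{lem:compare}, applied locally and followed by pushforward along $X\to B$. For $d=r+j$, we find that $M\in\cK_j$ if and only if $\tau^u\kappa M$ is killed by $\E_0,\dots,\E_{r-1}$.

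Now apply the proof of Theorem \ref{thm:main}(3) to $\sE'$ on $[B'/\GG_m]$, with $\iota=\iota_{j+u}$ (zero if $j+u<0$). It gives the identities
\[ \iota^R\iota\simeq\id,\qquad\E_k\iota=0\quad(0\le k<r),\qquad\cofib(\iota\iota^R\to\id)\,\Pi_r=0. \]
They hold after any base change, in particular over the derived zero locus of $w$. The factorization categories are the quotients $\Db/\Dperf$ of the equivariant categories of these zero loci (Orlov's theorem; see \cite{Is,Hir}), so the identities hold on them too. Therefore $\iota$ identifies the category in the statement with the common kernel of $\E_0,\dots,\E_{r-1}$ on $\MF(Y',w)$.
\end{proof}

\begin{example}\label{eg:node}
For $j\ge0$, the category $\cK_j$ is a semiorthogonal component of the derived category of a smooth variety. It contains $\Dperf(G_j)$ and agrees with it over the locus where $g$ is surjective. In this sense it is a categorical resolution of $G_j$.

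Take the universal situation with $m=u=1$ and $n\ge2$. Then $G_0=X$ is the quadric cone $\sum f_qg_q=0$ in $\CC^{2n}$. The category $\cK_0$ inherits a strong generator from the smooth variety $Y_0$. The category $\Dperf(X)$ has none, since $X$ is singular and affine; see \cite[\S7]{Rou}. So the embedding in Theorem \ref{thm:main}(3) is strict, and $\Dperf(X)$ cannot be a semiorthogonal component of any $\Dperf(Y_d)$.
\end{example}

\subsection{Blowups of Complete Intersections}\label{sec:blowup}
In Example \ref{eg:presented}, let $B$ be a smooth variety over any field and let $U=\sO_B$. Suppose that the zero locus $Z$ of $g$ has codimension $n$ and that $X\supseteq Z$ has codimension $m<n$. The immersion $Z\subseteq X$ need not be regular.

The zero locus of $R\to U$ in $\PP(V)$ is $\Bl_ZB$. Inside it, $Y_0$ is cut out by $gf$ divided by the equation of the exceptional divisor. Assume that no component of $Y_0$ lies in that divisor. Then $Y_0$ is a local complete intersection and equals the strict transform $\Bl_ZX$.

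We have $Y_{-1}=Z$, and $Y_d$ is empty for $d<-1$. So Theorem \ref{thm:main} gives $\cK_j=0$ for $j<-1$, then $\cK_{-1}\simeq\D(Z)$, and finally
\[ \D(\Bl_ZX)=\big\langle\cK_0,\ (n-m-1)\text{ copies of }\D(Z)\big\rangle,\qquad\Dperf(X)\subseteq\cK_0. \]
This has the shape of Orlov's blowup formula, with $\cK_0$ in place of $\D(X)$. Compare Kuznetsov's resolutions by Lefschetz decompositions \cite{Kuz}.

\subsection{Surfaces and Stacks}\label{sec:surfaces}
Let $\pi\colon S\to X$ be a smooth projective family of surfaces over a Noetherian scheme, and let $\sG$ be an $X$-flat coherent sheaf on $S$ with fiberwise Euler characteristic $-r\le0$. Then $\sE=\pi_*\sG[1]$ has Tor-amplitude in $[-1,1]$ and rank $r$. The points of $Y_d$ over $x$ are the subspaces of $H^1(\sG_x)$ of codimension $d+h^2(\sG_x)$. Theorem \ref{thm:main} decomposes $\D(Y_d)$ with no vanishing assumption on $H^0$ or $H^2$.

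Likewise, the cotangent complex of a quasi-smooth Artin stack has Tor-amplitude in $[-1,1]$. When the virtual dimension is nonnegative, the theorem decomposes its Grassmannians. This extends \cite[Example 3.5]{J23} from algebraic spaces to stacks.

\end{document}
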